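\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OZ}{\Omega_N^{\zz}}
\newcommand{\bOZ}{\overline{\Omega}{}_N^{\zz}}
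\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[The phase diagram of myopic non-intersection]{The phase diagram of myopic non-intersection\\ in a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista, Remenik and Sep\'ulveda studied $N$ Brownian motions in a tilted periodic potential of strength $\kappa$, conditioned at each instant not to meet during the next $T$ units of time. They found the limit as $\kappa\to\infty$ when $T$ is comparable to the mean time between jumps of a particle. We find all the limits for arbitrary $T=T^\kappa\in(0,\infty]$. As $T$ increases one sees independent walks, a family of zero-range processes, PushTASEP, a family of push-block processes, TASEP, myopic random walks and, finally, non-intersecting Poisson walks. Exclusion sets in at an explicit threshold of order $\kappa^{-1}\log\kappa$, within a window of width $\kappa^{-1}$ whose profile we compute. We also construct the system with $T=\infty$, as an explicit Doob transform. Its convergence settles a conjecture of those authors.
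\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

There are two classical ways of keeping random particles on the line apart. One may condition them on never meeting, which for Brownian motions and Poisson walks amounts to a Doob transform by the Vandermonde determinant \cite{Gra99,KOR02} and produces a long-range repulsion. Or one may suppress the jumps which would cause a collision, as in the totally asymmetric simple exclusion process (TASEP) \cite{Spi70}.

Arista, Remenik and Sep\'ulveda \cite{ARS25} introduced a mechanism lying between the two. In their \emph{myopic} systems the particles are conditioned, at each instant, on having no collision in the next $T$ units of time. They applied it to diffusions in a strong periodic potential, in which a particle waits for a long time, of order $\lambda$, before it moves to the next well. Their main result \cite[Thm.~1.2]{ARS25} is that if $T/\lambda\to L\in(0,\infty)$, the process of occupied wells converges to a system of myopic Poisson walks with foresight $L$. They also showed that these walks converge to TASEP as $L\to0$ and to non-intersecting Poisson walks as $L\to\infty$.

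This leaves two questions open. The first is what happens when $T\gg\lambda$. It is conjectured in \cite[Rem.~1.3]{ARS25} that the diffusions conditioned on never meeting converge to non-intersecting Poisson walks, although the conditioned system is not constructed there. Systems of this kind have been constructed for general random walks \cite{EK08,DW10} and, recently, for a class of inhomogeneous integrable chains \cite{AN26}. Here we need a construction for diffusions with periodic drift, with estimates which are uniform in the strength of the potential.

The second question is what happens when $T\ll\lambda$. One might expect TASEP throughout this range, but that turns out to be false. A particle at the top of a barrier needs some time to slide down into the next well. If its foresight is shorter than that, it does not see that the well is occupied, and when it does it is too late to climb back. The conditioning then expels the particle which was already there.

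In this paper we answer both questions, and thereby identify the limit for every choice of foresight.

\subsection{The model}

\subsubsection{Brownian motions in a periodic potential}

Let $v\in C^\infty(\rr)$ satisfy $v(x+1)=v(x)-b$ for some $b>0$. We assume that its set of critical points is $\frac12\zz$, that $v(0)=0$ and $v(\frac12)=1$, and that
\[a:=v''(0)>0,\qquad \omega:=-v''(\tfrac12)>0.\]
This is the setting of \cite{ARS25}, where the non-degeneracy enters through hypothesis (H2) of Section 4.1. For $\kappa\geq1$ consider the SDE
\begin{equation}\label{e.SDE}
d\X(t)=-\kappa v'(\X(t))\,dt+dB_t.
\end{equation}
Let $[\X](t)$ be the last integer visited by $\X$ up to time $t$, or the integer closest to $\X(0)$ if there is none. Let $S_n$ be the hitting time of $n\in\zz$. Our time scale is
\begin{equation}\label{e.lambda}
\lambda=\lambda^\kappa:=\ee_0[S_1]=2\int_0^1\!\int_{-\infty}^ze^{2\kappa(v(z)-v(z'))}\,dz'\,dz\sim\frac{2\pi}{\kappa\sqrt{a\omega}}\,e^{2\kappa}\qquad(\kappa\to\infty).
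\end{equation}
It is asymptotically equivalent to the one used in \cite{ARS25}, since both make $[\X](\lambda\,\cdot)$ converge to a Poisson process of rate $1$.

We also write $\X=(\X_1,\dots,\X_N)$ for $N$ independent solutions of \eqref{e.SDE}, with law $\pp_x$ and generator $\cL$. Functions of one variable, and the operation $[\,\cdot\,]$, act on vectors coordinatewise. Let
\[\Omega_N=\{x\in\rr^N:x_1<\dots<x_N\},\qquad\OZ=\Omega_N\cap\zz^N,\qquad\bOZ=\overline{\Omega}_N\cap\zz^N,\]
and let $\Delta(x)=\prod_{i<j}(x_j-x_i)$, a polynomial of degree $\nu:=N(N-1)/2$. Finally, let $\tau$ be the exit time from $\Omega_N$, and put
\[h_T(x)=\pp_x(\tau>T),\qquad 0<T<\infty.\]

\subsubsection{Finite and infinite foresight}

Fix $T\in(0,\infty)$. Run $\X$ conditioned on $\{\tau>T\}$ for a time $\eps$, start afresh from the position reached, and repeat. The limit in law as $\eps\to0$ is the system of \emph{myopic non-intersecting Brownian motions} (mBM) with \emph{foresight} $T$ \cite[Sec.~3.2]{ARS25}. We denote it by $\X^{(T)}$ and its law by $\pp^{(T)}_x$. By $\X^{(\infty)}$ we mean the system conditioned on never intersecting, whose existence is our first result.

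\subsection{Main results}

\begin{thm}\label{t.infinite}
Fix $\kappa\geq1$. The function
\begin{equation}\label{e.hinf}
h_\infty(x):=\det\Big[\ee_{x_i}\big[(-S_n/\lambda)^{j-1}\big]\Big]_{i,j=1}^N
\end{equation}
does not depend on the integer $n\geq\max_ix_i$, it is positive on $\Omega_N$, and $\ee_x[h_\infty(\X(t));\tau>t]=h_\infty(x)$ for $x\in\Omega_N$. There is a $C_\kappa>0$ such that $h_T(x)\sim C_\kappa h_\infty(x)T^{-N(N-1)/4}$ as $T\to\infty$. Both $\pp_x(\,\cdot\mid\tau>T)$ and $\pp_x^{(T)}$ converge as $T\to\infty$, in total variation on bounded time intervals, to the Doob transform $\pp_x^{(\infty)}$ by $h_\infty$ of $\X$ killed at $\tau$.
\end{thm}

Three families of particle systems appear in the limit $\kappa\to\infty$. We describe them next. Throughout, $\cN$ is a standard Gaussian variable, $\Phi$ is its distribution function, $\erf(z)=2\Phi(\sqrt2z)-1$, and $e_i$ is the $i$-th coordinate vector.

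\smallskip
\emph{Zero-range processes.} For $\theta\geq0$, let $\cZ_k(\theta)$ be the probability that $k$ independent stationary Ornstein--Uhlenbeck processes with covariance $e^{-a|t-t'|}$ lie in $\Omega_k$ during the whole interval $[0,2\theta]$, and let $\cZ_0(\theta)=1$. The process $\mathrm{ZRP}(\theta)$ lives on $\bOZ$. At a site with $k$ particles, the one with the highest label jumps one step to the right at rate $\cZ_{k-1}(\theta)/\cZ_k(\theta)$. This rate is $1$ for $k=1$ and $\pi/\arcsin(e^{-2a\theta})$ for $k=2$. Since $\cZ_k(0)=1/k!$, the process $\mathrm{ZRP}(0)$ consists of independent Poisson walks, listed in increasing order.

\smallskip
\emph{Push-block processes.} For $q\in[0,1]$, the process $\mathrm{PB}(q)$ lives on $\OZ$. A particle jumps one step to the right at rate $1$ if the target site is empty. Otherwise it jumps at rate $q$, and pushes the whole block of adjacent particles in front of it by one step. Thus $\mathrm{PB}(0)$ is TASEP and $\mathrm{PB}(1)$ is PushTASEP \cite{Spi70,BF08}. The relevant values of $q$ are
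\begin{equation}\label{e.q}
q(s)=\frac1{\ee[H_s(\cN)^{-2}]},\qquad H_s(g)=\Phi(-g)+\ee\Big[\erf\big(e^{-as}(g+\cN)^{-a/\omega}\big);\,g+\cN>0\Big].
\end{equation}
The function $q$ decreases continuously and strictly from $q(-\infty)=1$ to $q(\infty)=0$. Indeed, $H_s$ decays only polynomially for $s<\infty$, whereas $H_\infty(\cN)$ is uniform on $[0,1]$.

\smallskip
\emph{Myopic random walks.} For $L\in[0,\infty)$ and $y\in\bOZ$, let $\fh_L(y)$ be the probability that $N$ independent Poisson processes of rate $1$ started at $y$ lie in $\OZ$ during $[0,L]$, and let $\fh_\infty=\Delta$. The process $\Y^{(L)}$ lives on $\OZ$ and jumps from $y$ to $y+e_i$ at rate $\fh_L(y+e_i)/\fh_L(y)$. Its total jump rate is at most $N$, because $\fh_L$ is superharmonic. Thus $\Y^{(0)}$ is TASEP and $\Y^{(\infty)}$ is the system of non-intersecting Poisson walks.

\smallskip
The \emph{critical foresight} $T_*=T_*^\kappa$ is defined by $\kappa T_*=t_a+t_\omega+t_0$, where
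\[t_a=\frac{\log(a\kappa/2)}{2a},\qquad t_\omega=\frac{\log(2\omega\kappa)}{2\omega},\qquad t_0=\lim_{\eta\searrow0}\bigg(\int_{1/2+\eta}^{1-\eta}\frac{dz}{|v'(z)|}+\Big(\frac1a+\frac1\omega\Big)\log\eta\bigg).\]
Up to $O(1/\kappa)$, it is the time a particle needs to slide from a maximum of $v$ to the next minimum.

\begin{thm}\label{t.main}
Let $T=T^\kappa\in(0,\infty]$, and let $\X^{(T)}$ start at a fixed $x\in\Omega_N$ with $\max_i|x_i-y_i|<\frac12$ for some $y\in\OZ$. As $\kappa\to\infty$, the process $[\X^{(T)}](\lambda\,\cdot)$ converges in distribution to the following process, started at $y$:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\mathrm{ZRP}(\theta)$, if $\kappa T\to\theta\in[0,\infty)$;
\item $\mathrm{PB}(q(s))$, if $\kappa T\to\infty$ and $\kappa(T-T_*)\to s\in[-\infty,\infty)$;
\item $\Y^{(L)}$, if $\kappa(T-T_*)\to\infty$ and $T/\lambda\to L\in[0,\infty]$.
\end{enumerate}
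In {\upshape(i)} and {\upshape(iii)} the convergence is in the Skorohod space $D([0,\infty),\zz^N)$, and in {\upshape(ii)} it is in the product space $D([0,\infty),\zz)^N$. In {\upshape(i)} one may take any $y\in\bOZ$.
\end{thm}

Every sequence of foresights has a subsequence which falls under one of the three cases, so the list of limits is complete. Case (iii) with $0<L<\infty$ is \cite[Thm.~1.2]{ARS25}, and case (iii) with $T=\infty$ is the conjecture mentioned above.

\begin{rem}
For $N\geq2$ the only process in the list which equals TASEP is $\Y^{(0)}$ (for $L>0$ the rightmost particle jumps at a rate larger than $1$). Hence the limit is TASEP if and only if $\kappa(T-T_*)\to\infty$ and $T/\lambda\to0$. In particular, any fixed $T\in(0,\infty)$ leads to TASEP.
\end{rem}

\begin{rem}
The weaker topology in (ii) is unavoidable, since particles which jump together in the limit jump one after the other for finite $\kappa$. In (ii) and (iii) we do not treat initial conditions with two particles in the same well, which lie outside the state space of the limit.
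\end{rem}

The proof in \cite{ARS25} couples two acceptance-rejection algorithms. We use instead that the mBM is a diffusion which is symmetric with respect to the measure $h_T(x)^2\prod_ie^{-2\kappa v(x_i)}\,dx$. Its jump rates can then be read off from the behavior of $h_T$ near the critical points of the potential. Section \ref{s.finite} contains a priori bounds on $h_T$. In Section \ref{s.construction} we identify the mBM as a diffusion and prove Theorem \ref{t.infinite}, and in Section \ref{s.limit} we prove Theorem \ref{t.main}. The letters $c$ and $C$ denote positive constants which do not depend on $\kappa$ or $T$ and may change from line to line.

\section{Non-intersection probabilities in a finite interval}\label{s.finite}

The drift of the mBM is singular at $\partial\Omega_N$, and we need to control it there uniformly in $\kappa$. We will use the Karlin--McGregor formula \cite{KM59} in the integrated form
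\begin{equation}\label{e.KM}
h_T(x)=\ee_x[\sgn\Delta(\X(T))],\qquad x\in\Omega_N,
\end{equation}
which follows by exchanging the first two paths that meet. We will also use the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW06}. Call an SDE on $\Omega_N$ \emph{conservative} if its solutions neither explode nor reach $\partial\Omega_N$.

\begin{lem}\label{l.coupling}
Let $d\Z=\mathsf b(\Z)\,dt+dB$ be conservative on $\Omega_N$, where $\mathsf b$ is locally Lipschitz and, for some $K,\ell\geq0$,
\[(x-x')\cdot(\mathsf b(x)-\mathsf b(x'))\leq K|x-x'|^2+\ell|x-x'|.\]
Given $x,x'\in\Omega_N$ and $t>0$, there exist a solution $\Z$ started at $x$, a process $\Z'$ and a continuous martingale $M$ with $M_0=0$ such that
\[\sup_{[0,t]}|\Z-\Z'|\leq|x-x'|,\qquad\Z(t)=\Z'(t),\qquad\langle M\rangle_t\leq t\big(\ell+(K+1/t)|x-x'|\big)^2,\]
and such that $\Z'$ is a solution started at $x'$ under the measure with density $R=e^{M_t-\langle M\rangle_t/2}$.
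\end{lem}

\begin{proof}
Drive $\Z'$ by the same Brownian motion as $\Z$. Until the two meet, give it an additional drift of size $\ell+(K+1/t)|x-x'|$ pointing towards $\Z$. Then $|\Z-\Z'|$ decreases at speed at least $|x-x'|/t$. The Girsanov density $R$ removes the additional drift. Since the two measures are equivalent, $\Z'$ does not leave $\Omega_N$ under either of them.
\end{proof}

\begin{prop}\label{p.apriori}
Let $\kappa\geq1$, $T\in(0,\infty)$ and $x\in\Omega_N$.
\begin{enumerate}[label=\upshape(\alph*)]
\item $h_T(x)\geq ce^{-C\kappa T}\prod_{i<j}\min\{1,\sqrt\kappa(x_j-x_i)\}$.
\item For every $\theta_0>0$ there is a $C$ such that, if $\kappa T\geq\theta_0$,
\[|\nabla\log(h_T/\Delta)(x)|\leq C\sqrt\kappa\,\big(\kappa T+\log(2\kappa)+\log(1+|x|)\big).\]
\item There are $\theta_0,C>0$ such that, if $\kappa T\leq\theta_0$, then $\log h_T(x)-C\kappa|x|^2$ is concave on $\Omega_N$.
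\end{enumerate}
\end{prop}

\begin{proof}
The process $\sqrt\kappa\,\X(\cdot/\kappa)$ is a Brownian motion with drift $-U'$, where $U(z)=\kappa v(z/\sqrt\kappa)$. Each derivative of $U$ of order at least $2$ is bounded uniformly in $\kappa$, and so is $U'U'''$. Write $\theta=\kappa T$, $\bar h_\theta(\xi)=h_T(\xi/\sqrt\kappa)$ and $f_\theta=\bar h_\theta/\Delta$. The generator of the rescaled process maps $\Delta$ to $G\Delta$, where
\[G(\xi)=-\sum_{i<j}\frac{U'(\xi_j)-U'(\xi_i)}{\xi_j-\xi_i}\]
is bounded and Lipschitz, uniformly in $\kappa$. Let $\D$ solve $d\D=(\nabla\log\Delta(\D)-U'(\D))\,dt+dB$. This is a Dyson Brownian motion with an additional drift which is bounded for each $\kappa$, so it is conservative. By Girsanov's theorem and the Markov property,
\begin{equation}\label{e.FK}
f_\theta(\xi)=\ee_\xi\Big[e^{\int_0^tG(\D(s))ds}f_{\theta-t}(\D(t))\Big],\qquad0\leq t\leq\theta,\qquad f_0=1/\Delta.
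\end{equation}

(a) Let $z(t)$ solve $\dot z=-U'(z)$ with $z(0)=\xi$. It stays in $\Omega_N$, so
\[(\D-z)\cdot\nabla\log\Delta(\D)=\nu-\sum_{i<j}\frac{z_j-z_i}{\D_j-\D_i}\leq\nu.\]
It\^o's formula and Gronwall's lemma give $\ee|\D(\theta)-z(\theta)|^2\leq Ce^{C\theta}$. Hence with probability at least $\frac12$ we have $\D_j(\theta)-\D_i(\theta)\leq Ce^{C\theta}(1+\xi_j-\xi_i)$ for all $i<j$. Taking $t=\theta$ in \eqref{e.FK} we get
\begin{equation}\label{e.flower}
f_\theta(\xi)\geq ce^{-C\theta}\prod_{i<j}(1+\xi_j-\xi_i)^{-1},
\end{equation}
which is (a).

(b) Put $t=\theta_0/2$. The right hand side of \eqref{e.KM} extends $h_T$ to an antisymmetric solution of $\partial_Th=\cL h$ on $\rr^N$ which is bounded by $1$. In the variables $(\kappa x,\kappa^2T)$ the coefficients of this equation and their derivatives are bounded uniformly in $\kappa$. By interior parabolic estimates, the derivatives of order $\nu$ of $\bar h_{\theta'}$ are therefore bounded by $C\kappa^{\nu/2}$ for all $\theta'\geq t$. Dividing successively by the $\nu$ linear factors of $\Delta$, on whose zero sets $\bar h_{\theta'}$ vanishes, costs one derivative each time. Thus $\|f_{\theta-t}\|_\infty\leq C\kappa^{\nu/2}$.

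Since $\log\Delta$ is concave, Lemma \ref{l.coupling} applies to $\D$ with $\ell=0$. Use it for starting points $\xi,\xi'$ at distance $\eps\leq1$, so that $\langle M\rangle_t\leq C\eps^2$. Let $\widetilde\ee$ be the expectation with density $e^{\int_0^tG(\D)}f_{\theta-t}(\D(t))/f_\theta(\xi)$. This density is at most $\Lambda:=C\kappa^{\nu/2}/f_\theta(\xi)$. By \eqref{e.FK} and Jensen's inequality,
\[\frac{f_\theta(\xi')}{f_\theta(\xi)}\geq e^{-C\eps}\,\widetilde\ee[R]\geq e^{-C\eps+\widetilde\ee[M_t]},\qquad e^{-\widetilde\ee[M_t]/\eps}\leq\Lambda\,\ee\big[e^{-M_t/\eps}\big]\leq C\Lambda.\]
Letting $\eps\to0$ in an arbitrary direction gives $|\nabla\log f_\theta(\xi)|\leq C+\log\Lambda$. Now use \eqref{e.flower} and undo the scaling.

(c) We adapt the discretization argument of Brascamp and Lieb \cite{BL76}. Let $\theta\leq1$, and put $\mathcal U(z)=\sum_iU(z_i)$ and $\mathcal W(z)=\frac12\sum_i(U'^2-U'')(z_i)$. Both functions have uniformly bounded Hessians. By Girsanov's theorem and dominated convergence,
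\[\bar h_\theta(z^0)=\lim_{n\to\infty}\Big(\frac n{2\pi\theta}\Big)^{Nn/2}\int_{(\Omega_N)^n}e^{-\mathcal A(z^0,\dots,z^n)}\,dz^1\cdots dz^n,\]
where
\[\mathcal A=\frac n{2\theta}\sum_{k=1}^n|z^k-z^{k-1}|^2+\mathcal U(z^n)-\mathcal U(z^0)+\frac\theta n\sum_{k=1}^n\mathcal W(z^k).\]
For a direction $(\eta^0,\dots,\eta^n)$ put $E=n\sum_k|\eta^k-\eta^{k-1}|^2$. The second derivative of $\mathcal A$ in this direction is at least $E/\theta-C_1\max_k|\eta^k|^2$, and $\max_k|\eta^k|^2\leq2|\eta^0|^2+2E$. So $\mathcal A+C_1|z^0|^2$ is convex if $\theta\leq1/(2C_1)$. The claim follows because $\Omega_N$ is convex and marginals of log-concave functions are log-concave \cite{Pre73}.
\end{proof}

\section{Construction of the systems with finite and infinite foresight}\label{s.construction}

\subsection{The mBM as a diffusion}

The following description is anticipated, but not proved, in \cite[Sec.~1.2.2]{ARS25}.

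\begin{prop}\label{p.SDE}
For $T\in(0,\infty)$, the mBM has the law of the solution of the conservative SDE
\begin{equation}\label{e.mSDE}
d\X^{(T)}=\big(-\kappa v'+\nabla\log h_T\big)(\X^{(T)})\,dt+dB.
\end{equation}
Moreover, for every event $A$ determined by the path up to time $t$,
\begin{equation}\label{e.dominate}
\pp^{(T)}_x(A)\geq\ee_x\Big[\frac{h_T(\X(t))}{h_T(x)};\,A,\ \tau>t\Big].
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{p.apriori}(b), the drift in \eqref{e.mSDE} is $\nabla\log\Delta$ plus a smooth term bounded by a multiple of $1+|x|$. By Girsanov's theorem the solution does not reach $\partial\Omega_N$ while it stays in a bounded set. It does not explode either, because $x\cdot\nabla\log\Delta(x)=\nu$.

The $\eps$-approximation of the mBM solves \eqref{e.mSDE} with $h_T$ replaced at time $t$ by $h_{T-(t\bmod\eps)}$. The function $(t,x)\mapsto h_t(x)$ is smooth and positive on $(0,\infty)\times\Omega_N$, so the drifts converge locally uniformly as $\eps\to0$. Drive all these equations by the same Brownian motion. On a bounded time interval the solution of \eqref{e.mSDE} stays in a compact subset of $\Omega_N$, so by Gronwall's lemma the approximations converge to it uniformly.

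By Girsanov's theorem and It\^o's formula, the density of $\pp_x^{(T)}$ with respect to $\pp_x$ up to time $t$ is
\[\mathbf 1_{\tau>t}\,\frac{h_T(\X(t))}{h_T(x)}\exp\Big(-\int_0^t\frac{\cL h_T}{h_T}(\X(s))\,ds\Big).\]
Since $\cL h_T=\partial_Th_T\leq0$, this gives \eqref{e.dominate}.
\end{proof}

\subsection{Conditioning on never intersecting}

The idea behind \eqref{e.hinf} is that, once every particle has passed a common level $n$, all that is left of the initial condition is the vector of passage times. By \eqref{e.KM}, $h_T$ is then essentially the expectation of an antisymmetric function of these times. For large $T$ this function varies slowly, so it is close to a multiple of $\Delta$. We begin with a bound on the passage times.

\begin{lem}\label{l.moments}
For $\kappa\geq1$, $n\in\zz$, $x\leq n$ and $k\geq0$ we have $\ee_x[(S_n/\lambda)^k]\leq k!\,C^ke^{b(n-x)}$.
\end{lem}

\begin{proof}
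Kac's moment formula reads $\ee_x[S_n^k]=k!\,\mathcal G^k1(x)$, where
\[\mathcal Gf(x)=2\int_x^n\!\int_{-\infty}^ze^{2\kappa(v(z)-v(z'))}f(z')\,dz'\,dz.\]
The function $\Pi_\beta(z)=2\int_0^\infty e^{2\kappa(v(z)-v(z-r))+\beta r}dr$ is periodic, and $\int_0^1\Pi_0=\lambda$. Splitting the integral into unit intervals and summing a geometric series gives $\Pi_b\leq e^b(1-e^{-b})^{-1}\Pi_0$. So $w(x)=e^{b(n-x)}\geq1$ satisfies $\mathcal Gw(x)=\int_x^nw\,\Pi_b\leq C\lambda w(x)$, and we may iterate.
\end{proof}

Replacing $n$ by $n+1$ adds to $S_n$ an independent variable whose law does not depend on the starting point. This multiplies the matrix in \eqref{e.hinf} by a triangular matrix with unit diagonal. Hence $h_\infty$ is well defined, and by the lemma it grows at most exponentially.

The next result covers both fixed $\kappa$ and $\kappa\to\infty$.

\begin{prop}\label{p.long}
Consider a sequence of pairs $(\kappa,T)$ with $T<\infty$ and $L:=T/\lambda\to\infty$. Assume that the law of $S_1/\lambda$ under $\pp_0$ converges weakly to a law which charges both $(0,1)$ and $(2,3)$. Then there is a $\gamma>0$, depending only on $N$ and on this limiting law, such that $L^{\nu/2}h_T-\gamma h_\infty\to0$ uniformly on bounded subsets of $\Omega_N$.
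\end{prop}

\begin{proof}
Consider first a single particle started at $0$. The increments of $S_n/\lambda$ are i.i.d. They have mean $1$ and, by Lemma \ref{l.moments}, a uniformly bounded exponential moment, and their variance converges to some $\varsigma^2>0$. Apply Lindeberg's theorem to $S_n$ and invert. This shows that, for fixed $r\in\rr$,
\begin{equation}\label{e.CLT}
L^{-1/2}\big(\X(\lambda(L+r\sqrt L))-L\big)\longrightarrow r+\varsigma\cN\quad\text{in distribution},
\end{equation}
at first with $\X$ replaced by its running maximum. The probability of ever moving $k$ units to the left of an integer starting point is $e^{-2\kappa bk}$. By a union bound over the integers up to $2L$, the two processes differ by $O(L^{1/4})$ with probability tending to $1$, so \eqref{e.CLT} holds as stated.

Next we extract a smooth random time shift from the trajectory. The variable $S_1/\lambda$ has a density by Girsanov's theorem. By R\"osler's theorem \cite{Ros80}, first passage times of one-dimensional diffusions are unimodal. Since the masses of $(0,1)$ and $(2,3)$ are bounded below, the density is at least some fixed $p\in(0,1)$ on $[1,2]$. So each increment of $S_n/\lambda$ may be sampled as a uniform variable on $[1,2]$ with probability $p$, and from another law otherwise.

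Let $n=\lfloor L/2\rfloor$ and $k=\lfloor pn/2\rfloor$. Except with probability $Ce^{-cL}$, at least $k$ of the first $n$ increments are of the uniform type. Hence, outside an event of this probability, $S_n/\lambda=\Sigma+\Sigma'$, where $\Sigma$ is a sum of $k$ independent uniform variables and $\Sigma'$ is independent of $\Sigma$. Let $\X'$ be an independent solution started at $0$, and define
\[\widehat\X(t)=n+\X'\big(\lambda(t-\Sigma-\Sigma')_+\big),\qquad t\in\rr.\]
Since $\pp_0(S_n/\lambda>3L/4)\leq Ce^{-cL}$, the laws of $\widehat\X(t)$ and $\X(\lambda t)$ are within $Ce^{-cL}$ in total variation for every $t\geq3L/4$.

Now take $N$ independent copies of $\widehat\X$ and let
\[F(r)=\ee\Big[\sgn\Delta\big(\widehat\X_1(L+r_1\sqrt L),\dots,\widehat\X_N(L+r_N\sqrt L)\big)\Big],\qquad r\in\rr^N.\]
This function is antisymmetric. It is the convolution of a function bounded by $1$ with the density of $\Sigma/\sqrt L$ in each variable. The density of a sum of $m$ uniform variables is unimodal with maximum $O(m^{-1/2})$, so its derivative has $L^1$ norm $O(m^{-1/2})$. Splitting $\Sigma$ into $\nu+2$ blocks, we see that the derivatives of $F$ of order at most $\nu+1$ are bounded on $\rr^N$, uniformly for large $L$. An antisymmetric polynomial of degree at most $\nu$ is a multiple of $\Delta$, so Taylor's theorem gives
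\begin{equation}\label{e.Taylor}
|F(r)-\gamma_L\Delta(r)|\leq C|r|^{\nu+1},\qquad r\in\rr^N,
\end{equation}
where $\gamma_L$ is the Taylor coefficient of $\prod_jr_j^{j-1}$. By \eqref{e.CLT}, $F$ converges pointwise to
\[\ee[\sgn\Delta(r+\varsigma\xi)]=e^{-|r|^2/2\varsigma^2}\,\ee\big[\sgn\Delta(\xi)\,e^{r\cdot\xi/\varsigma}\big],\]
where $\xi$ is a standard Gaussian vector. By the Arzel\`a--Ascoli theorem the derivatives of order at most $\nu$ converge as well. Hence $\gamma_L\to\gamma:=\varsigma^{-\nu}\ee|\Delta(\xi)|/\prod_{j=1}^Nj!>0$.

Finally, let $x$ range over a bounded subset of $\Omega_N$. Fix an integer above all the coordinates, and let $\mathbf S$ be the vector of times at which the $N$ particles hit it. By Lemma \ref{l.moments}, all of these are less than $T/4$ except with probability $Ce^{-cL}$. By \eqref{e.KM}, the strong Markov property of each particle, periodicity and \eqref{e.Taylor},
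\[h_T(x)=\ee_x\Big[F\Big(-\frac{\mathbf S}{\lambda\sqrt L}\Big)\Big]+O(e^{-cL})=L^{-\nu/2}\Big(\gamma_L\ee_x[\Delta(-\mathbf S/\lambda)]+O(L^{-1/2})\Big).\]
The coordinates of $\mathbf S$ are independent, so the last expectation equals $h_\infty(x)$. It is bounded by Lemma \ref{l.moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.infinite}]
For fixed $\kappa$ the law of $S_1$ has full support in $(0,\infty)$, so Proposition \ref{p.long} applies. It shows that $T^{\nu/2}h_T\to C_\kappa h_\infty$, and in particular that $h_\infty\geq0$ on $\Omega_N$.

The functions $m_j(x)=\ee_x[(-S_n/\lambda)^j]$ satisfy $m_0=1$ and $\lambda\cL m_j=jm_{j-1}$ on $(-\infty,n)$. Therefore they are linearly independent, so that $h_\infty\not\equiv0$. Applying $\cL$ to the determinant column by column gives $\cL h_\infty=0$. By the strong maximum principle, $h_\infty>0$ on $\Omega_N$. Since $h_\infty$ grows at most exponentially and the drift is bounded, $h_\infty(\X(t))$ is a martingale. It vanishes at $\tau$, which gives the invariance.

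Up to time $t$, the density of $\pp_x(\,\cdot\mid\tau>T)$ with respect to $\pp_x$ is $\mathbf 1_{\tau>t}h_{T-t}(\X(t))/h_T(x)$. By \eqref{e.dominate}, that of $\pp_x^{(T)}$ is at least $\mathbf 1_{\tau>t}h_T(\X(t))/h_T(x)$. Both expressions converge to the probability density $\mathbf 1_{\tau>t}h_\infty(\X(t))/h_\infty(x)$, and Scheff\'e's argument finishes the proof.
\end{proof}

In particular \eqref{e.mSDE} and \eqref{e.dominate} also hold for $T=\infty$.

\section{From the mBM to interacting particle systems}\label{s.limit}

In this section all limits are taken as $\kappa\to\infty$, and ``with high probability'' means with probability tending to $1$. We first reduce Theorem \ref{t.main} to a list of conditions on $h_T$, and then verify them.

\subsection{Metastability for the mBM}\label{s.meta}

Fix $\delta\in(0,\frac1{16})$ so small that $v(-\frac12+2\delta)>1$ and $v(\frac12\pm2\delta)>\frac12$. For $y\in\bOZ$ let
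\begin{align*}
Q_y&=\{x\in\Omega_N:|x_j-y_j|\leq\tfrac12-2\delta\text{ for all }j\},\\
D_y&=\{x\in\Omega_N:-\tfrac12+\delta<x_j-y_j<\tfrac12+2\delta\text{ for all }j\},
\end{align*}
and let $\sigma$ be the exit time from $D_y$. Let $I(y)=\{i:y_i<y_{i+1}\}$, where $y_{N+1}=\infty$.

For $\xi\in\rr^N$, let $w(\xi)$ be the point with coordinates $y_j+\xi_j/\sqrt{2a\kappa}$. Let $w^i(\xi)$ be the same point with its $i$-th coordinate replaced by $y_i+\frac12+\xi_i/\sqrt{2\omega\kappa}$, and write $\xi^{(i)}=(\xi_j)_{j\neq i}$. Let $\tilde h$ be $h_T$ times a positive constant which may depend on $\kappa$, extended by $0$ outside $\Omega_N$. We will use the following conditions.
\begin{enumerate}[label=(M\arabic*)]
\item $\tilde h$ is bounded on $D_y$, uniformly in $\kappa$.
\item For almost every $\xi$ we have $\tilde h(w(\xi))\to A(\xi)$ and, for $i\in I(y)$, $\tilde h(w^i(\xi))\to A_i(\xi^{(i)})K_i(\xi_i)$, where $K_i$ is continuous and positive.
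\end{enumerate}
Taking $\xi$ to be a standard Gaussian vector, and with $1/\infty=0$, define
\begin{equation}\label{e.mc}
\sfm(y)=\ee[A(\xi)^2],\qquad\sfc_i(y)=\frac{\ee[A_i(\xi^{(i)})^2]}{\ee[K_i(\cN)^{-2}]},\qquad\sfc(y)=\sum_{i\in I(y)}\sfc_i(y).
\end{equation}
\begin{enumerate}[label=(M\arabic*),start=3]
\item If $\sfc_i(y)>0$, then for almost every $\xi^{(i)}$ with $A_i(\xi^{(i)})>0$ there are $c,C$ such that, for large $\kappa$, $\tilde h(w^i(\xi))\geq c(1+|\xi_i|)^{-C}$ whenever $|\xi_i|\leq2\delta\sqrt{2\omega\kappa}$.
\item There are times $t_\kappa=o(\lambda)$ for which the following holds uniformly in $x,x'\in Q_y$. With high $\pp^{(T)}_x$-probability, $\sigma>t_\kappa$ and, for each $j$, the $j$-th coordinate visits $y_j$ before time $t_\kappa$. Moreover, the total variation distance between the laws of $\X^{(T)}(t_\kappa)$ started at $x$ and at $x'$ tends to $0$.
\end{enumerate}

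\begin{prop}\label{p.exit}
Assume {\upshape(M1)--(M4)} and $\sfc(y)>0$. Then for $\beta>0$ and $i\in I(y)$, uniformly in $x\in Q_y$,
\[\ee_x^{(T)}\big[e^{-\beta\sigma/\lambda};\,\X^{(T)}(\sigma)\in Q_{y+e_i}\big]\longrightarrow\frac{\sfc_i(y)}{\beta\sfm(y)+\sfc(y)}.\]
\end{prop}

Thus the jump rates are ratios of capacities to masses, as in the potential-theoretic approach to metastability \cite{BEGK04}. The proof combines a $\Gamma$-convergence computation as in \cite{PSV10} with a resolvent equation as in \cite{LMS21}. Note that $\sfm(y)=0$ is allowed.

\begin{proof}
We drop $y$ from the notation in \eqref{e.mc}. Let $V(x)=\sum_jv(x_j-y_j)$ and
\[J(f)=\int_{D_y}\Big(\frac\lambda2|\nabla f|^2+\beta f^2\Big)d\mu,\qquad\mu(dx)=\Big(\frac{a\kappa}\pi\Big)^{N/2}\tilde h(x)^2e^{-2\kappa V(x)}dx.\]
By \eqref{e.mSDE}, the generator of the mBM is the operator associated with the form $\frac12\int|\nabla f|^2d\mu$.

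Consider a point of $\partial D_y\cap\Omega_N$ which lies in none of the sets $Q_{y+e_i}$, $i\in I(y)$. Either $x_j-y_j<-\frac12+2\delta$ for some $j$, or $x_j-y_j>\frac12-2\delta$ for two values of $j$. By the choice of $\delta$ there is an $\eta>0$ such that $V\geq1+2\eta$ at all such points. Let $\zeta$ be a smooth function of $V$, with values in $[0,1]$, which equals $1$ where $V\leq1+\eta$ and $0$ where $V\geq1+2\eta$. Fix $p_i\in\{0,1\}$ for $i\in I(y)$ and put
\[u(x)=\sum_ip_i\,\ee^{(T)}_x\big[e^{-\beta\sigma/\lambda}\zeta(\X^{(T)}(\sigma));\,\X^{(T)}(\sigma)\in Q_{y+e_i}\big].\]
By (M4) and the Markov property at time $t_\kappa$, the oscillation of $u$ on $Q_y$ tends to $0$. Passing to a subsequence, we may assume that $u$ converges uniformly on $Q_y$ to a constant $\bar u$. We claim that $\bar u$ is the unique minimizer $u_*=\sum_i\sfc_ip_i/(\beta\sfm+\sfc)$ of
\[\mathcal J(r)=\beta\sfm r^2+\sum_i\sfc_i(p_i-r)^2.\]

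\emph{Comparison with a test function.} Let $\chi_i\colon\rr\to\rr$ be smooth functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and let
\[F(x)=\zeta(x)\Big(u_*+\sum_i(p_i-u_*)\chi_i\big(\sqrt{2\omega\kappa}\,(x_i-y_i-\tfrac12)\big)\Big).\]
For large $\kappa$ we have $u(x)=\ee^{(T)}_x[e^{-\beta\sigma/\lambda}F(\X^{(T)}(\sigma))]$. This implies $J(u)\leq J(F)$. To see this, let $u_\eps$ be the same expectation with $D_y$ replaced by the convex polytope $D_y\cap\{\min_j(x_{j+1}-x_j)>\eps\}$. The coefficients are smooth on its closure, so by Dirichlet's principle the energy of $u_\eps$ there is at most $J(F)$. Since the mBM does not reach $\partial\Omega_N$, we have $u_\eps\to u$ pointwise as $\eps\to0$, and hence locally in $C^1$ by elliptic regularity. Now apply Fatou's lemma.

\emph{Upper bound.} Let
\[\rho_\kappa(t)=\frac{e^{-2\kappa v(t/\sqrt{2a\kappa})}}{\sqrt{2\pi}},\qquad\rho^*_\kappa(t)=\frac{e^{2\kappa(v(1/2+t/\sqrt{2\omega\kappa})-1)}}{\sqrt{2\pi}}.\]
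Both converge locally uniformly to the standard Gaussian density $\rho$. Both are at most $e^{-ct^2}$, the first for $t/\sqrt{2a\kappa}\in[-\frac12+\delta,\frac12+2\delta]$ and the second for $|t|\leq2\delta\sqrt{2\omega\kappa}$. Changing variables and using \eqref{e.lambda}, we get
\begin{align}
\int_{D_y}f^2d\mu&=\int_{w(\xi)\in D_y}(f\tilde h)(w(\xi))^2\prod_j\rho_\kappa(\xi_j)\,d\xi,\label{e.mass}\\
\frac\lambda2\int_{D_y}(\partial_if)^2d\mu&=(1+o(1))\int_{w^i(\xi)\in D_y}\big(\partial_{\xi_i}(f\circ w^i)\big)^2\,\frac{\tilde h(w^i(\xi))^2}{\rho^*_\kappa(\xi_i)}\prod_{j\neq i}\rho_\kappa(\xi_j)\,d\xi.\label{e.energy}
\end{align}
By (M1), the set $\{V\geq1+\eta\}$ contributes at most $C\lambda\kappa^Ce^{-2\kappa(1+\eta)}=o(1)$ to $J(F)$. On its complement $\zeta=1$, so dominated convergence gives
\[\limsup J(F)\leq\beta\sfm u_*^2+\sum_i(p_i-u_*)^2\,\ee[A_i^2]\int\frac{\chi_i'^2K_i^2}\rho.\]
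The infimum of the last integral over $\chi_i$ is $1/\int\rho K_i^{-2}$. As $u$ does not depend on the $\chi_i$, we conclude that $\limsup J(u)\leq\mathcal J(u_*)$.

\emph{Lower bound.} By \eqref{e.mass} and Fatou's lemma, $\liminf\int u^2d\mu\geq\sfm\bar u^2$. Suppose that $\sfc_i>0$, and fix $\xi^{(i)}$ as in (M3). For large $\kappa$, the segment $\{w^i(\xi):|\xi_i|\leq2\delta\sqrt{2\omega\kappa}\}$ lies in $\Omega_N$. It starts in $Q_y$, where $u=\bar u+o(1)$. It ends on a flat face of $D_y$, at a point of $Q_{y+e_i}$ where $\zeta=1$, so $u$ has boundary value $p_i$ there. By the Cauchy--Schwarz inequality along the segment,
\[\int\big(\partial_{\xi_i}(u\circ w^i)\big)^2\,\frac{\tilde h(w^i(\xi))^2}{\rho^*_\kappa(\xi_i)}\,d\xi_i\geq\frac{(p_i-\bar u+o(1))^2}{\int\rho_\kappa^*(\xi_i)\tilde h(w^i(\xi))^{-2}d\xi_i}.\]
By (M2), (M3) and dominated convergence, the denominator tends to $A_i(\xi^{(i)})^{-2}\ee[K_i(\cN)^{-2}]$. Fatou's lemma in \eqref{e.energy} now gives $\liminf J(u)\geq\mathcal J(\bar u)$.

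So $\mathcal J(\bar u)\leq\mathcal J(u_*)$, which proves the claim. It remains to remove $\zeta$. Taking all $p_i=1$ and then letting $\beta\to0$ shows that $\sigma<\infty$ with high probability and that $\zeta(\X^{(T)}(\sigma))\to1$ in probability, uniformly in $x\in Q_y$. The result follows by taking exactly one $p_i$ equal to $1$.
\end{proof}

\begin{cor}\label{c.chain}
Suppose that Proposition \ref{p.exit} applies at every point of a set $\mathcal S\subseteq\bOZ$, and that $y+e_i\in\mathcal S$ whenever $y\in\mathcal S$ and $\sfc_i(y)>0$. Start the mBM in $Q_y$ for some $y\in\mathcal S$. Then the successive states and holding times of $[\X^{(T)}](\lambda\,\cdot)$ converge jointly in distribution to those of the chain which waits at $y$ for an exponential time with mean $\sfm(y)/\sfc(y)\geq0$ and then moves to $y+e_i$ with probability $\sfc_i(y)/\sfc(y)$. If $\sfm>0$ on $\mathcal S$ and the rates $\sfc_i/\sfm$ are bounded, the processes converge in $D([0,\infty),\zz^N)$.
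\end{cor}

\begin{proof}
For the successive exits from the sets $D_y$ this follows from Proposition \ref{p.exit} and the strong Markov property. Inside $D_y$ the only integer available to the $j$-th coordinate is $y_j$. After an exit into $Q_{y+e_i}$, (M4) shows that with high probability the $i$-th coordinate visits $y_i+1$ within time $o(\lambda)$, and before the next exit. So $[\X^{(T)}]$ makes the same jumps, with a negligible delay. Convergence of the states and of positive holding times with infinite sum implies Skorohod convergence.
\end{proof}

\subsection{Free particles near the critical points}

From now on we write $\Z(t)=\X(t/\kappa)$, so that $d\Z=-v'(\Z)\,dt+\kappa^{-1/2}dB$, and we let $\phi_t$ be the flow of $-v'$. Fix $r<\frac12$. On a bounded time interval, $\Z$ deviates from the flow by a fixed amount only with probability $e^{-c\kappa}$. Since $0$ attracts $[-r,r]$, iterating this bound gives the standard fact that, uniformly in $\Z(0)=x\in[-r,r]$,
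\begin{equation}\label{e.track}
\sup_{t\leq\kappa}|\Z(t)-\phi_t(x)|\longrightarrow0\quad\text{in probability.}
\end{equation}

For finer information we use coordinates which linearize the flow, as is customary in the study of exits from unstable equilibria \cite{BP18}. Let
\[\psi(x)=x\exp\int_0^x\Big(\frac a{v'(z)}-\frac1z\Big)dz,\qquad\psi_*(x)=(x-\tfrac12)\exp\int_{1/2}^x\Big(\frac{-\omega}{v'(z)}-\frac1{z-1/2}\Big)dz.\]
These functions are smooth, with positive derivative, on $(-\frac12,\frac12)$ and $(0,1)$ respectively. They satisfy $v'\psi'=a\psi$, $v'\psi_*'=-\omega\psi_*$ and $\psi'(0)=\psi_*'(\frac12)=1$. Integrating $(\log\psi_*)'=\omega/|v'|$ over $(\frac12+\eta,1-\eta)$ identifies the constant in
\begin{equation}\label{e.t0}
\tfrac1a\log|\psi(x-1)|+\tfrac1\omega\log\psi_*(x)=t_0,\qquad\tfrac12<x<1,
\end{equation}
where the left hand side has zero derivative. Part (b) of the next lemma is a form of a known result, see \cite{Bak08}.

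\begin{lem}\label{l.single}
In the following statements the starting points may depend on $\kappa$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\Z,\Z'$ be independent particles started at $x\leq x'$ in $[-r,r]$, with $\psi(x')-\psi(x)\to p\geq0$. For $t\in\rr$, the probability that they do not meet by time $t_a+t$ tends to $\erf(pe^{-at})$. If $p>0$, then $\Z'-\Z\geq c\kappa^{-1/2}$ on $[0,t_a]$ with probability bounded away from zero.
\item Let $\Z(0)=\frac12+g/\sqrt{2\omega\kappa}\in(\frac14,\frac34)$, let $\sfe$ be the exit time of $\Z$ from $(\frac14,\frac34)$, and let $W=\sqrt{2\omega\kappa}\,e^{-\omega\sfe}\psi_*(\Z(\sfe))$, so that
\begin{equation}\label{e.exit}
\sfe=t_\omega+\tfrac1\omega\log\big(\psi_*(\Z(\sfe))/W\big).
\end{equation}
Then $W-\sqrt{2\omega\kappa}\,\psi_*(\Z(0))$ is bounded in $L^2$, uniformly in $g$ and $\kappa$. If $g$ stays bounded, then $W-g\to\cN$ in distribution.
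\item Uniformly in the starting point, $\X$ hits $\zz$ before time $\kappa^{-1/2}$ with high probability. Let $\sfn$ be the first integer hit. If $\X(0)\in[-r,r]$, then $\sfn=0$ with high probability. If $\X(0)=\frac12+g/\sqrt{2\omega\kappa}$ with $g$ fixed, then $\pp(\sfn=1)\to\Phi(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{e.track} we may stop the particles when they leave a compact neighborhood of $[-r,r]$ in $(-\frac12,\frac12)$. It\^o's formula gives
\begin{equation}\label{e.psi}
e^{as}\psi(\Z(s))=\psi(x)+\kappa^{-1/2}\int_0^se^{as'}\psi'(\Z(s'))\,dB_{s'}+O(\kappa^{-1}e^{as}).
\end{equation}
So for $s\leq t_a+t$ the process $e^{as}(\psi(\Z'(s))-\psi(\Z(s)))$ is $p+o(1)$ plus a continuous martingale. By \eqref{e.track}, the quadratic variation of this martingale at time $t_a+t$ is asymptotic in probability to $e^{2a(t_a+t)}/(a\kappa)=e^{2at}/2$. A Brownian motion stays above $-p$ for a time $e^{2at}/2$ with probability $\erf(pe^{-at})$, so the first claim follows by a time change. In the same way, the process stays above $p/2$ on $[0,t_a]$ with probability tending to $\erf(p/2)$, which gives the second claim.

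(b) It\^o's formula gives
\[W=\sqrt{2\omega\kappa}\,\psi_*(\Z(0))+\sqrt{2\omega}\int_0^\sfe e^{-\omega s}\psi_*'(\Z(s))\,dB_s+O(\kappa^{-1/2}),\]
which implies the $L^2$ bound. If $g$ is bounded, then $\Z\to\frac12$ in probability on bounded time intervals. So the second term tends to $\sqrt{2\omega}\int_0^\infty e^{-\omega s}dB_s$, while the first is $g+o(1)$.

(c) By (b), $1/|W|$ is tight uniformly in $g$: along a subsequence either $g$ converges or $|W|\to\infty$ in probability. Hence $\sfe-t_\omega$ is bounded above in probability. By \eqref{e.psi} and the argument in (a), the same is true for the hitting time of $0$ from $[-r,r]$, minus $t_a$. Since $t_a+t_\omega=o(\sqrt\kappa)$, this proves the first claim. The other two follow from \eqref{e.track} and the fact that $\Z(\sfe)=\frac34$ exactly when $W>0$.
\end{proof}

By \eqref{e.track} and parts (a) and (c), a single particle satisfies (M4) with $t_\kappa=\kappa^{-1/2}$. For $N=1$ we have $h_T\equiv1$ and $\sfm=\sfc_1=1$. So Corollary \ref{c.chain} recovers the fact, proved in \cite[Sec.~4.1]{ARS25}, that under $\pp_0$
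\begin{equation}\label{e.Poisson}
[\X](\lambda\,\cdot)\text{ converges in distribution to a Poisson process of rate }1.
\end{equation}
In particular $S_1/\lambda$ converges to a standard exponential variable.

\subsection{Local limits of the non-intersection probability}

We begin with short foresight. This is where $T_*$ appears.

\begin{lem}\label{l.saddle}
Suppose that $T\leq1$ and $\kappa(T-T_*)\to s\in[-\infty,\infty]$. Let $y\in\bOZ$ and $i\in I(y)$ be such that the sites $y_j$, $j\neq i$, are distinct, and call these sites occupied. There is a constant $\alpha>0$ such that, for every $\xi$,
\[h_T(w^i(\xi))\longrightarrow\ee[k(\xi_i+\cN)],\qquad
k(z)=\begin{cases}\erf(e^{-as}z^{-a/\omega})&\text{if $z>0$ and $y_i+1$ is occupied},\\
\erf(\alpha e^{-as}|z|^{-a/\omega})&\text{if $z<0$ and $y_i$ is occupied},\\
1&\text{otherwise.}\end{cases}\]
The bound in {\upshape(M3)} holds for $\tilde h=h_T$ if $s<\infty$, and also if neither $y_i$ nor $y_i+1$ is occupied.
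\end{lem}

\begin{proof}
Assume that $y_i=0$, write $g=\xi_i$, and let $\sfe$ and $W$ be as in Lemma \ref{l.single}(b) for the particle $\Z_i$. By \eqref{e.track}, the other particles stay within $o(1)$ of their sites up to time $\kappa\geq\kappa T$. So with high probability there is no collision before $\sfe$. After $\sfe$, again by \eqref{e.track}, the only collision to consider is between $\Z_i$ and a particle in the well towards which it has exited.

Suppose that $W>0$ and that site $1$ is occupied. By \eqref{e.exit}, the remaining time is $\kappa T-\sfe=t_a+t$, where
\[t=\kappa(T-T_*)+t_0-\tfrac1\omega\log\big(\psi_*(\tfrac34)/W\big).\]
Apply the strong Markov property at $\sfe$ and Lemma \ref{l.single}(a) with $p=|\psi(-\frac14)|$. The convergence there is uniform in $t\in\rr$, as it is the convergence of distribution functions to a continuous one. By \eqref{e.t0},
\[pe^{-at}=e^{-a\kappa(T-T_*)}W^{-a/\omega}.\]
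The case $W<0$ is the same, with a different constant. Since $W\to g+\cN$ in distribution, the limit follows.

Now let $|g|\leq2\delta\sqrt{2\omega\kappa}$. If neither site is occupied, the first paragraph shows that $h_T(w^i(\xi))\to1$ uniformly in $g$. Suppose instead that $s<\infty$. By Lemma \ref{l.single}(b), we have $|W|\leq C(1+|g|)$ with probability at least $\frac12$. On this event,
\[\sfe+t_a\geq t_1:=\max\{0,\kappa T_*-C\log(2+|g|)\}.\]
By the second part of Lemma \ref{l.single}(a), with probability at least $c$ all the gaps are at least $c\kappa^{-1/2}$ on $[0,t_1]$. Since $\kappa T-t_1\leq C\log(2+|g|)$, the Markov property at $t_1$ and Proposition \ref{p.apriori}(a) give $h_T(w^i(\xi))\geq c(2+|g|)^{-C}$.
\end{proof}

We turn to long foresight. For $L<\infty$, the Karlin--McGregor formula gives $\fh_L(y)=\ee[\sgn\Delta(y+\mathsf P)]$, where $\mathsf P$ is a vector of independent Poisson variables with mean $L$ and $\sgn0=0$. We use this to extend $\fh_L$ to $\zz^N$. Let $\sfn$ be the vector of the first integers hit by $\X_1,\dots,\X_N$.

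\begin{lem}\label{l.large}
Suppose that $1\leq T\leq\infty$ and $T/\lambda\to L\in[0,\infty]$. Then $h_T$ has a constant multiple $\tilde h$ such that $\tilde h(x)-\ee_x[\fh_L(\sfn)]\to0$ uniformly on bounded subsets of $\Omega_N$.
\end{lem}

\begin{proof}
Suppose that $L<\infty$. Let $t=\kappa^{-1/2}$ and consider one particle. The following statements are uniform in its starting point. By Lemma \ref{l.single}(c) and \eqref{e.Poisson}, the law of $[\X](T-t)$ is close in total variation to that of $\sfn+\mathsf P$, with $\mathsf P$ independent of $\sfn$. By Lemma \ref{l.single}(c), applied at time $T-2t$, and \eqref{e.track}, we have $|\X(T-t)-[\X](T-t)|\leq\frac14$ with high probability. By Lemma \ref{l.single}(a), particles started at $0$ and at any point of $[-\frac14,\frac14]$ can be coupled to agree at time $t$ with high probability.

Returning to $N$ particles, we see that $\X(T)$ is close in total variation to $\sfn+\mathsf P+\X'$, where the three terms are independent and the coordinates of $\X'$ are i.i.d.\ and tend to $0$ in probability. For $y\in\zz^N$ we have $\ee[\sgn\Delta(y+\X')]=\sgn\Delta(y)+o(1)$ uniformly; when $y$ has two equal coordinates the left hand side vanishes by exchangeability. Now \eqref{e.KM} gives the claim with $\tilde h=h_T$.

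Suppose that $L=\infty$. By Proposition \ref{p.long} and \eqref{e.Poisson} it is enough to treat $h_\infty$. Under $\pp_x$, the variable $S_n/\lambda$ is the sum of $n-\sfn$ independent copies of $S_1/\lambda$ and of a term which tends to $0$ in probability. By \eqref{e.Poisson} and the uniform integrability provided by Lemma \ref{l.moments},
\[\ee_x[(-S_n/\lambda)^j]=\ee_x[P_j(\sfn)]+o(1),\qquad P_j(z)=(z-n)(z-n-1)\cdots(z-n-j+1),\]
uniformly for $x$ in a bounded subset of $(-\infty,n]$. Here we have used the moments of the Gamma distribution. Since $P_j$ is monic of degree $j$, the determinant \eqref{e.hinf} equals $\ee_x[\Delta(\sfn)]+o(1)$.
\end{proof}

\subsection{Relaxation inside the wells}

\begin{lem}\label{l.relax}
Condition {\upshape(M4)} holds in each of the following cases:
\begin{enumerate}[label=\upshape(\alph*)]
\item $y\in\OZ$ and $\tilde h$ converges uniformly on $Q_y$ to a positive constant;
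\item $y\in\bOZ$ and $\kappa T=O(\log\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{e.track} and Lemma \ref{l.single}, the independent system satisfies (M4) with $t_\kappa=\kappa^{-1/2}$, and it is in $Q_y$ at time $t_\kappa$ with high probability. By \eqref{e.dominate}, the total variation distance between $\pp_x^{(T)}$ and $\pp_x$ on $[0,t_\kappa]$ then tends to $0$, uniformly in $x\in Q_y$.

(b) Let $\mathsf r=\kappa^{-1}\nabla\log h_T$. We claim that we may assume that $\mathsf r\to0$ locally uniformly on $\Omega_N$ and that, for some $\eps_\kappa\to0$,
\begin{equation}\label{e.onesided}
(x-x')\cdot(\mathsf r(x)-\mathsf r(x'))\leq C|x-x'|^2+\eps_\kappa|x-x'|,\qquad x,x'\in\Omega_N.
\end{equation}
Let $\theta_0$ be as in Proposition \ref{p.apriori}(c). If $\kappa T\leq\theta_0$, that result gives \eqref{e.onesided}. Moreover, the concave functions $\kappa^{-1}\log h_T-C|x|^2$ converge to $-C|x|^2$ by part (a) of the same proposition, so their gradients converge locally uniformly. If $\kappa T\geq\theta_0$, multiply the term $\nabla\log(h_T/\Delta)$ in the drift by a smooth, compactly supported function which equals $1$ on $D_y$. This does not change the process before $\sigma$, so it does not affect (M4), and the SDE remains conservative. The claim then follows from Proposition \ref{p.apriori}(b) and the concavity of $\log\Delta$.

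In this proof let $\Z(t)=\X^{(T)}(t/\kappa)$. We first show that for all $t_1,\eta>0$ there is a $\gamma>0$ such that, for large $\kappa$ and all $x\in Q_y$,
\begin{equation}\label{e.mtrack}
\pp_x^{(T)}\Big(\sup_{t\leq t_1}|\Z(t)-\phi_t(x)|>\eta\Big)\leq e^{-\gamma\kappa}.
\end{equation}
Let $z=x+\eta'(1,2,\dots,N)$. The points $\phi_t(z)$, $t\leq t_1$, lie in a compact subset of $\Omega_N$ which does not depend on $x$, so $\mathsf r(\phi_t(z))\to0$ uniformly. By \eqref{e.onesided}, as long as $\Xi=\Z-\phi(z)$ satisfies $|\Xi|\leq1$,
\[d|\Xi|^2\leq\big(C|\Xi|^2+o(1)\big)dt+2\kappa^{-1/2}\,\Xi\cdot dB.\]
The martingale term exceeds $\eta'^2$ before time $t_1$ with exponentially small probability. If it does not, Gronwall's lemma gives $|\Xi|^2\leq Ce^{Ct_1}\eta'^2$. Taking $\eta'$ small proves \eqref{e.mtrack}.

Fix $t_1\geq1$ such that $\phi_{t_1}$ maps $[-\frac12+2\delta,\frac12-2\delta]$ into $[-\frac18,\frac18]$. Let $\gamma\in(0,1)$ be given by \eqref{e.mtrack} for $\eta=\delta/2$, and let $t_\kappa=\kappa^{-1}e^{\gamma\kappa/2}$. By a union bound, with high probability $\Z$ stays in $D_y$ up to time $\kappa t_\kappa$, and it is in $Q_y$ at all multiples of $t_1$ up to that time.

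Now let $\mathcal B=\{z\in\Omega_N:|z-y|\leq2\eta\}$, for a new small $\eta>0$. Apply Lemma \ref{l.coupling} to the mBM, with $K=C\kappa$, $\ell=\kappa\eps_\kappa$ and $t=1/\kappa$. For starting points in $\mathcal B$ and large $\kappa$ it gives $\ee[R^{-1}]\leq e^{C\eta^2\kappa}$, where $C$ does not depend on $\eta$. Choose $\eta$ so that $C\eta^2\leq\gamma/4$ and $\mathcal B\subseteq Q_y$. By the Cauchy--Schwarz inequality, for $z,z'\in\mathcal B$ and every Borel set $E$,
\begin{equation}\label{e.Harnack}
\pp^{(T)}_z(\Z(1)\in E)\geq e^{-\gamma\kappa/4}\,\pp^{(T)}_{z'}(\Z(1)\in E)^2.
\end{equation}
This has two consequences. First, $\pp^{(T)}_z(\Z(1)\in E)+\pp^{(T)}_{z'}(\Z(1)\notin E)\geq\frac34e^{-\gamma\kappa/4}$ for every $E$, so two copies started in $\mathcal B$ can be coupled to agree at time $1$ with at least this probability. Second, take a fixed $z'\in\mathcal B$ with $z'_j>y_j$ for all $j$. By \eqref{e.mtrack} and \eqref{e.Harnack}, from any point of $\mathcal B$ we have $\Z_j(1)>y_j$ for all $j$ with probability at least $\frac12e^{-\gamma\kappa/4}$. The same holds with the inequalities reversed.

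By \eqref{e.mtrack}, there is an integer $n$ such that from any point of $Q_y$ we have $\Z(nt_1-1)\in\mathcal B$ with probability at least $\frac12$. Divide $[0,\kappa t_\kappa]$ into intervals of length $nt_1$. In each interval which begins in $Q_y$, each of the three events above has conditional probability at least $ce^{-\gamma\kappa/4}$. There are at least $ce^{\gamma\kappa/2}$ intervals, so with high probability each event occurs in one of them. The first event gives the coupling required in (M4). The other two force each coordinate to cross its site.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Choose $\delta$ so small that the starting point lies in $Q_y$. From now on $y$ denotes a generic state. In each case we check (M1)--(M4), compute $\sfm$ and $\sfc_i$, and apply Corollary \ref{c.chain}. Except in the last step we take $\tilde h=h_T$, so that (M1) is automatic.

\begin{proof}[Proof of {\upshape(i)}]
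Let $\mathcal S=\bOZ$. Condition (M4) holds by Lemma \ref{l.relax}(b), and (M3) by Proposition \ref{p.apriori}(a).

For a free particle started at $y_j+\xi_j/\sqrt{2a\kappa}$, the process $\sqrt{2a\kappa}\,(\Z_j-y_j)$ converges locally uniformly to the solution of $d\mathsf O=-a\mathsf O\,dt+\sqrt{2a}\,dB$ started at $\xi_j$. This process is reversible with respect to the standard Gaussian law. Let $p_k(\xi)$ be the probability that $k$ independent copies of it, started at $\xi\in\rr^k$, lie in $\Omega_k$ during $[0,\theta]$. By reversibility and the Markov property at time $\theta$, we have $\ee[p_k(\xi)^2]=\cZ_k(\theta)$ for standard Gaussian $\xi$.

Two such processes cross immediately after they meet, and their meeting time has no atoms. Particles started near different critical points do not meet by time $T$ with high probability. Hence (M2) holds, with $A$ the product over the occupied sites of the corresponding functions $p_k$, with $A_i$ the same product after removing particle $i$, and with $K_i=1$. So $\sfm(y)$ is the product of the $\cZ_k(\theta)$ over the sites. If there are $k$ particles at $y_i$, then $\sfc_i(y)/\sfm(y)=\cZ_{k-1}(\theta)/\cZ_k(\theta)$.
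\end{proof}

\begin{proof}[Proof of {\upshape(ii)}]
Let $\mathcal S$ be the set of $y\in\bOZ$ for which at most one of the equalities $y_{j-1}=y_j$ holds. Since $\kappa T=O(\log\kappa)$, (M4) again follows from Lemma \ref{l.relax}(b).

Suppose that $y\in\OZ$. Then $A=1$ by \eqref{e.track}, so $\sfm(y)=1$. Lemma \ref{l.saddle} gives the rest of (M2), and (M3). We have $A_i=1$, with $K_i=1$ if $y_{i+1}>y_i+1$ and $K_i=H_s$ if $y_{i+1}=y_i+1$. So $\sfc_i(y)$ equals $1$ in the first case and $q(s)$ in the second.

Suppose now that $y_{j-1}=y_j$. If two particles start within $O(\kappa^{-1/2})$ of the same integer, then $h_T\to0$. Indeed, $h_T\leq h_{\theta/\kappa}$ for any fixed $\theta$ and large $\kappa$, and the function $p_2$ in the previous proof tends to $0$ as $\theta\to\infty$. Therefore $A=0$, and for $i\in I(y)\setminus\{j\}$ we may take $A_i=0$ and $K_i=1$. For $i=j$, Lemma \ref{l.saddle} applies. It gives $A_j=1$, the bound in (M3), and hence $K_j(g)\geq c(1+|g|)^{-C}$. Thus
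\[\sfm(y)=0,\qquad\sfc_j(y)>0,\qquad\sfc_i(y)=0\quad\text{for }i\neq j.\]
In the limit such a state is left instantly, by a jump of particle $j$, and the new state is again in $\mathcal S$.

So a jump onto an occupied site happens at rate $q(s)$ and sets off a cascade, in which each particle of the adjacent block jumps once. The cascade has at most $N$ steps and takes time $o(\lambda)$ in probability. By Corollary \ref{c.chain}, the jump times of all the coordinates converge jointly to those of $\mathrm{PB}(q(s))$. The jump times of any one coordinate are distinct in the limit and tend to infinity, so we have convergence in $D([0,\infty),\zz)^N$.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)}]
Let $\mathcal S=\OZ$. We claim that $\tilde h$ can be chosen so that (M1) holds, $\tilde h\to\fh_L(y)$ uniformly on $Q_y$,
\begin{equation}\label{e.linear}
\tilde h(w^i(\xi))\longrightarrow K_i(\xi_i):=\fh_L(y)\Phi(-\xi_i)+\fh_L(y+e_i)\Phi(\xi_i),
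\end{equation}
and the bound in (M3) holds whenever $y+e_i\in\OZ$.

By passing to subsequences we may assume that either $T\leq1$ or $T\geq1$ for all $\kappa$. In the first case $L=0$, and the claim follows from \eqref{e.track} and Lemma \ref{l.saddle} with $s=\infty$. In the second case it follows from Lemmas \ref{l.large} and \ref{l.single}(c). For the bound in (M3), note that on the whole segment $\sfn\in\{y,y+e_i\}$ with high probability, so that $\tilde h\geq\min\{\fh_L(y),\fh_L(y+e_i)\}-o(1)$ there.

Condition (M4) now holds by Lemma \ref{l.relax}(a). We have $\sfm(y)=\fh_L(y)^2$ and, since $\Phi(\cN)$ is uniform on $[0,1]$, \eqref{e.linear} gives
\[\sfc_i(y)=\bigg(\int_0^1\frac{dt}{\big((1-t)\fh_L(y)+t\,\fh_L(y+e_i)\big)^2}\bigg)^{-1}=\fh_L(y)\,\fh_L(y+e_i).\]
This is positive exactly when $y+e_i\in\OZ$, and in particular for $i=N$. So Corollary \ref{c.chain} applies, and the limiting rates $\sfc_i(y)/\sfm(y)=\fh_L(y+e_i)/\fh_L(y)$ are those of $\Y^{(L)}$.
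\end{proof}

\end{document}
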